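\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ou}{\mathrm{ou}}

\title{Odd unimodal sequences and pairs of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A16, 05A17, 11P82}
\keywords{asymptotics, injections, partitions, unimodal sequences}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic formulas of Bringmann and Lovejoy for odd unimodal and odd strongly unimodal sequences. One injection bounds both counting functions, from above and below, in terms of pairs of partitions. Both formulas then follow from the triple product identity and the main term for the partition function. No false, mock, or indefinite theta functions are needed.
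\end{abstract}
\maketitle

\section{Introduction and statement of results}

An \emph{odd unimodal sequence} of \emph{weight} $n$ is a list of positive odd integers
\begin{equation}\label{seq}
a_1\le\cdots\le a_r\le\overline c\ge b_1\ge\cdots\ge b_s \qquad (r,s\ge0)
\end{equation}
with sum $n$ and with one marked entry $c$, the \emph{peak}. It is \emph{odd strongly unimodal} if equality occurs nowhere in \eqref{seq}. Write $\ou(n)$ and $\ou^*(n)$ for the two counting functions. In weight $5$, for instance, the sequences are
\[
(\overline5),\quad (1,\overline3,1),\quad (1,1,\overline3),\quad (\overline3,1,1),
\]
together with the five markings of $(1,1,1,1,1)$. Only the first two are strongly unimodal, so $\ou(5)=9$ and $\ou^*(5)=2$.

Bringmann and Lovejoy \cite[Theorems 1.3 and 1.4]{BL} determined the asymptotic main terms of both functions by means of Ingham's Tauberian theorem. For $\ou(n)$ they start from a partial theta identity in Ramanujan's lost notebook. The case of $\ou^*(n)$ is much harder. There they use Bailey pairs to produce an indefinite theta series, apply Zwegers' transformation law to its completion, and estimate the non-holomorphic part by two-dimensional Euler--Maclaurin summation and a long appendix. More recently, He and Liu \cite{HL} used false theta functions to find asymptotic series for $\ou(n)$ and the associated rank moments, and Qu and Zang \cite{QZ} found the asymptotics for odd strongly unimodal sequences of fixed rank.

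In this paper we prove both main terms by one elementary argument. It rests on the following inequalities. Let $P(n)$ count the ordered pairs of partitions into odd parts with total weight $n$, and let $P^*(n)$ count those in which each of the two partitions has distinct parts.

\begin{theorem}\label{T:ineq}
For $n\ge3$,
\[
P(n)\le 2\,\ou(n)\le 2P(n)-P(n-2)
\qquad\text{and}\qquad
P^*(n-2)\le 2\,\ou^*(n)\le P^*(n).
\]
\end{theorem}

In each case the upper and lower bounds are asymptotically equal, and evaluating them gives the two theorems of Bringmann and Lovejoy.

\begin{theorem}\label{T:ou}
As $n\to\infty$,
\[
\ou(n)\sim\frac{e^{\pi\sqrt{\frac{2n}3}}}{2^{\frac{13}4}3^{\frac14}n^{\frac34}}.
\]
\end{theorem}

\begin{theorem}\label{T:oustar}
As $n\to\infty$,
\[
\ou^*(n)\sim\frac{e^{\pi\sqrt{\frac n3}}}{2^{\frac52}3^{\frac14}n^{\frac34}}.
\]
\end{theorem}

\begin{remark}
The closest earlier work is that of Bringmann, Jennings-Shaffer, Mahlburg, and Rhoades \cite[Subsection 1.3]{BJMR}, on strongly unimodal sequences with no parity condition. They describe the two-to-one map onto such sequences from pairs of distinct-part partitions with unequal largest parts. They also observe, by comparing separately proved asymptotic formulas, that the sequences are asymptotically half as numerous as all pairs of distinct-part partitions. Bridges \cite{Br} likewise cuts sequences at the peak to obtain upper bounds. Enlarging the peak is a familiar way of proving monotonicity; see \cite[Section 6]{BJM} and \cite[Lemma 5.1]{BL}. Our contribution is to apply this operation to \emph{pairs}. There it bounds the number of pairs with equal largest parts, so that the comparison with pairs can be proved first and the asymptotics deduced from it.
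\end{remark}

Section 2 states the two classical results that we assume. We prove Theorem \ref{T:ineq} in Section 3 and Theorems \ref{T:ou} and \ref{T:oustar} in Section 4. Section 5 records two by-products. The rank generating functions and the congruences in \cite{BL} are neither used nor reproved here.

\section{Preliminaries}

\subsection{The partition function}
Let $p(n)$ be the number of partitions of $n$, with $p(0)=1$ and $p(n)=0$ for $n<0$. Put $C:=\pi\sqrt{2/3}$. Hardy and Ramanujan \cite{HR} showed that
\begin{equation}\label{HR}
p(n)\sim\frac{e^{C\sqrt n}}{4\sqrt3\,n}\qquad\text{as }n\to\infty.
\end{equation}
This is our only analytic input. It assumes no more than \cite{BL} does, since it follows at once from Ingham's theorem and the transformation of the $\eta$-function, both of which are used there.

\subsection{The triple product identity}
For $|q|<1$, write $(a;q)_\infty:=\prod_{j\ge0}(1-aq^j)$, so that $\sum_{n\ge0}p(n)q^n=1/(q;q)_\infty$. Jacobi's identity \cite[Theorem 2.8]{An} states that, for $\zeta\ne0$,
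\[
\sum_{k\in\Z}\zeta^kq^{k^2}=(-\zeta q;q^2)_\infty(-\zeta^{-1}q;q^2)_\infty(q^2;q^2)_\infty.
\]
Replacing $(\zeta,q)$ by $(q,q^2)$ and by $(1,q)$ gives the two cases that we need:
\begin{align}
\sum_{k\in\Z}q^{2k^2+k}&=(-q;q^2)_\infty(q^4;q^4)_\infty
=\frac{(q^2;q^2)_\infty}{(q;q^2)_\infty}
=\frac{(q;q)_\infty}{(q;q^2)_\infty^2},\label{J1}\\
\sum_{k\in\Z}q^{k^2}&=(-q;q^2)_\infty^2(q^2;q^2)_\infty.\label{J2}
\end{align}

\section{Pairs of partitions and the proof of Theorem \ref{T:ineq}}

We list the parts of a partition $\lambda$ as $\lambda_1\ge\lambda_2\ge\cdots$ and set $\lambda_1:=0$ if $\lambda$ is empty. Call a pair $(\lambda,\mu)$ \emph{tied} if $\lambda_1=\mu_1$. Let $T(n)$ and $T^*(n)$ be the numbers of tied pairs among those counted by $P(n)$ and $P^*(n)$, respectively.

\begin{proof}[Proof of Theorem \ref{T:ineq}]
Cut the sequence \eqref{seq} just after its peak to obtain
\[
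\lambda=(c,a_r,\dots,a_1),\qquad \mu=(b_1,\dots,b_s).
\]
This is a bijection from the odd unimodal sequences of weight $n$ to the pairs counted by $P(n)$ that have $\lambda_1\ge\mu_1$. The odd strongly unimodal sequences correspond to the pairs counted by $P^*(n)$ that have $\lambda_1>\mu_1$. In either family, interchanging $\lambda$ and $\mu$ shows that exactly half of the untied pairs have $\lambda_1>\mu_1$. Hence
\begin{equation}\label{half}
2\,\ou(n)=P(n)+T(n),\qquad 2\,\ou^*(n)=P^*(n)-T^*(n).
\end{equation}

Now take a pair of weight $n-2\ge1$ and add $2$ to the larger of $\lambda_1$ and $\mu_1$, choosing $\lambda_1$ if they are equal. The parts stay odd, and a partition with distinct parts keeps that property. The enlarged part exceeds every other part of both partitions. Thus the new pair is untied, and we recover the old pair by subtracting $2$ from the unique largest part. So in both families the pairs of weight $n-2$ inject into the untied pairs of weight $n$, which gives
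\begin{equation}\label{ties}
0\le T(n)\le P(n)-P(n-2),\qquad 0\le T^*(n)\le P^*(n)-P^*(n-2).
\end{equation}
Inserting \eqref{ties} into \eqref{half} proves the theorem.
\end{proof}

\section{Proof of Theorems \ref{T:ou} and \ref{T:oustar}}

It remains to estimate $P(n)$ and $P^*(n)$. Their asymptotics are classical, but we include a proof, which is a standard use of Laplace's method. Set
\[
M(x):=\frac{e^{C\sqrt x}}{2^{\frac94}3^{\frac14}x^{\frac34}}.
\]

\begin{lemma}\label{L:sum}
Let $\alpha\in\R$ and $x>0$ be such that $x-2m^2\in\Z$ for all $m\in\Z+\alpha$. Then, uniformly in $\alpha$,
\[
\sum_{m\in\Z+\alpha}p\left(x-2m^2\right)\sim M(x)\qquad\text{as }x\to\infty.
\]
\end{lemma}

\begin{proof}
Only the $O(\sqrt x)$ terms with $2m^2\le x$ are non-zero. For these, squaring shows that $\sqrt{x-2m^2}\le\sqrt x-m^2/\sqrt x$. Since $p(k)\ll e^{C\sqrt k}$ for $k\ge0$ by \eqref{HR}, the terms with $|m|>x^{1/3}$ contribute
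\begin{equation}\label{tail}
O\left(\sqrt x\,e^{C\sqrt x-Cx^{1/6}}\right)=o(M(x)).
\end{equation}

For $|m|\le x^{1/3}$ we have, uniformly, $x-2m^2\sim x$ and
\[
\sqrt{x-2m^2}=\sqrt x-\frac{m^2}{\sqrt x}+O\left(\frac{m^4}{x^{3/2}}\right)
=\sqrt x-\frac{m^2}{\sqrt x}+O\left(x^{-\frac16}\right).
\]
Therefore \eqref{HR} gives, uniformly in this range,
\begin{equation}\label{central}
p\left(x-2m^2\right)=\frac{e^{C\sqrt x}}{4\sqrt3\,x}\,e^{-Cm^2/\sqrt x}\,(1+o(1)).
\end{equation}
The function $w\mapsto e^{-Cw^2/\sqrt x}$ takes values in $(0,1]$ and is monotonic on each side of $0$. Comparing its sum with its integral and rescaling by $x^{1/4}$, we get
\begin{equation}\label{gauss}
\sum_{\substack{m\in\Z+\alpha\\|m|\le x^{1/3}}}e^{-Cm^2/\sqrt x}
=x^{\frac14}\int_{-x^{1/12}}^{x^{1/12}}e^{-Cw^2}\,dw+O(1)
\sim x^{\frac14}\sqrt{\frac\pi C}=\left(\frac{3x}2\right)^{\frac14}.
\end{equation}
The lemma follows, because $\frac{e^{C\sqrt x}}{4\sqrt3\,x}\left(\frac{3x}2\right)^{1/4}=M(x)$.
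\end{proof}

\begin{proof}[Proof of Theorems \ref{T:ou} and \ref{T:oustar}]
By \eqref{J1} and \eqref{J2},
\begin{align*}
\sum_{n\ge0}P(n)q^n&=\frac1{(q;q^2)_\infty^2}=\frac1{(q;q)_\infty}\sum_{k\in\Z}q^{2k^2+k},\\
\sum_{n\ge0}P^*(n)q^n&=(-q;q^2)_\infty^2=\frac1{(q^2;q^2)_\infty}\sum_{k\in\Z}q^{k^2}.
\end{align*}
We compare coefficients, put $m=k+\frac14$ and $m=\frac k2$, respectively, and apply Lemma \ref{L:sum}:
\begin{align*}
P(n)&=\sum_{k\in\Z}p\left(n-2k^2-k\right)
=\sum_{m\in\Z+\frac14}p\left(n+\tfrac18-2m^2\right)\sim M\left(n+\tfrac18\right),\\
P^*(n)&=\sum_{k\equiv n\ (\mathrm{mod}\,2)}p\left(\tfrac{n-k^2}2\right)
=\sum_{m\in\Z+\frac n2}p\left(\tfrac n2-2m^2\right)\sim M\left(\tfrac n2\right).
\end{align*}
For fixed $h$ we have $M(x+h)\sim M(x)$. Hence $P(n-2)\sim P(n)\sim M(n)$ and $P^*(n-2)\sim P^*(n)\sim M(\frac n2)$. Theorem \ref{T:ineq} now yields
\[
\ou(n)\sim\tfrac12M(n)=\frac{e^{\pi\sqrt{\frac{2n}3}}}{2^{\frac{13}4}3^{\frac14}n^{\frac34}},
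\qquad
\ou^*(n)\sim\tfrac12M\left(\tfrac n2\right)=\frac{e^{\pi\sqrt{\frac n3}}}{2^{\frac52}3^{\frac14}n^{\frac34}}.\qedhere
\]
\end{proof}

\section{Conclusion}

We end with two further consequences of the argument, neither of which is needed above.

First, let $u^*(n)$ count the strongly unimodal sequences of weight $n$ with no parity condition. Bringmann and Lovejoy noticed that the main term of $u^*(n)$, due to Rhoades \cite{Rh}, equals that of $\ou(n)$. The reason is Euler's theorem on odd and distinct parts \cite[Corollary 1.2]{An}, by which $P(n)$ also counts pairs of partitions into distinct parts. Applying the argument of Section 3 to these pairs, and adding $1$ in place of $2$, gives $P(n-1)\le2u^*(n)\le P(n)$ for $n\ge2$. Together with \eqref{half}, this shows that
\[
u^*(n)\le\ou(n)\qquad\text{and}\qquad u^*(n)\sim\tfrac12P(n)\sim\ou(n).
\]
In particular, we recover Rhoades' main term.

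Second, the proof gives an error term if we use the fact that \eqref{HR} holds with relative error $O(n^{-1/2})$ \cite{HR}. The $o(1)$ in \eqref{central} then becomes $O(x^{-1/2}+m^4x^{-3/2})$. Since $\sum_m m^4e^{-Cm^2/\sqrt x}\ll x^{5/4}$, this contributes a relative error $O(x^{-1/2})$ in Lemma \ref{L:sum}. The relative error from \eqref{tail} decays faster than any power of $x$, and by Poisson summation so does that in the asymptotic \eqref{gauss}. Finally, $M(x+h)=M(x)(1+O(x^{-1/2}))$ for fixed $h$. Hence Theorems \ref{T:ou} and \ref{T:oustar} both hold with relative error $O(n^{-1/2})$. By \eqref{half}, the next term in each expansion depends on the main term of $T(n)$ or $T^*(n)$, and it would be interesting to find these by an equally direct argument.

\end{document}
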